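\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\pfin}{\mathcal{P}_\mathrm{fin}}
\newcommand{\bv}[1]{[\![#1]\!]}
\newcommand{\ZF}{\mathbf{ZF}}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\BPI}{\mathbf{BPI}}
\newcommand{\DC}{\mathbf{DC}}
\newcommand{\HS}{\mathrm{HS}}

\title{The Reach of Extension by Conservation.\\ Luxemburg's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
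\noindent
The Boolean prime ideal theorem implies that power set algebras are injective.
We show that, for every infinite cardinal $\lambda$, there is a model of $\ZF+\DC_\lambda$ and the prime ideal theorem in which no other Boolean algebra with a dense subset of size at most $\lambda$ is injective.
The model is obtained from an equivariant form of Sikorski's extension theorem.
It also delimits the extension theorems of Baer and Ingleton, and adding one Cohen real to it destroys the Hahn--Banach theorem.
\end{abstract}

\section{Introduction}

Sikorski's extension theorem says that every complete Boolean algebra $B$ is \emph{injective}: homomorphisms with values in $B$ extend along embeddings.
The amount of choice needed for this depends on $B$.
For the two-element algebra it is exactly the Boolean prime ideal theorem ($\BPI$), and Luxemburg \cite{luxemburg} showed that $\BPI$ still suffices for complete atomic algebras, that is, for power sets.
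Bell \cite{bell} proved that $\BPI$ does not suffice for all complete algebras, by way of Monro's theorem that $\BPI$ can be lost in a generic extension \cite{monro}.
This leaves undecided the atomless algebras one meets in practice, such as the regular open subsets of the real line, or the Lebesgue measure algebra.

The question matters for constructive algebra.
Rinaldi and Wessel \cite{rw} replace Sikorski's theorem for finite $B$ by an elementary conservation theorem for entailment relations.
They recover the classical statement by the completeness theorem for such relations, which over $\ZF$ is equivalent to $\BPI$.
Following Coquand and Lombardi \cite{cl}, such a recovery is part of what makes a result a constructive version of a classical one.
Whatever can be obtained by conservation followed by completeness is thus a theorem of $\ZF+\BPI$.
How much of Sikorski's theorem lies within this reach?

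Our answer is that Luxemburg's theorem is optimal among the algebras of any prescribed density.

\begin{quote}\itshape
Let $V$ be a model of $\ZFC$ and let $\lambda$ be an infinite cardinal in $V$.
There is a cardinal-preserving symmetric extension $N$ of $V$ which satisfies $\ZF+\DC_\lambda+\BPI$, and in which a distributive lattice with a dense subset of size at most $\lambda$ is injective if and only if it is isomorphic to a power set algebra.
\end{quote}

Thus \emph{every} atomless Boolean algebra of $V$ has a non-injective completion in some such extension.
The same model has further properties which need no bound on size (Sections \ref{sec:notes} and \ref{sec:forcing}).
A complete metric abelian group with a well-orderable dense subset can be injective only if it is compact.
Every well-orderable forcing which adds a subset of $\lambda$ destroys $\BPI$, and Cohen forcing destroys even the Hahn--Banach theorem.
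Some hypothesis on dense subsets is necessary, since $\ZF+\BPI$ does prove that an atomless injective algebra exists (Example \ref{exa:atomless}).

The proof uses Sikorski's theorem itself, in an equivariant form.
For a suitable group $G$ we force with the algebra $K$ of clopen subsets of its universal minimal flow.
This algebra is injective with respect to equivariant maps, which provides symmetric names for ultrafilters (Section \ref{sec:retractions}).
On the other hand, finitely many translates of any non-zero element of $K$ have join $1$.
In the symmetric extension this turns certain well-ordered coverings into finite ones (Section \ref{sec:covering}), and all the negative results follow from that.

Several ingredients are borrowed.
The correspondence between retractions and names for ultrafilters is Bell's \cite{bell}.
The properties of $K$ go back to Ellis \cite{ellis}; see Balcar and B\l aszczyk \cite{bb} for the Boolean point of view.
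In permutation models, the link between $\BPI$ and topological dynamics is due to Blass \cite{blass}.
Models of $\BPI$ without choice were first given by Halpern and L\'evy \cite{hl}, and with dependent choice by Pincus \cite{pincus}.
The closest recent work is that of Kowalczyk and Zapletal \cite{kz} and of Zapletal \cite{zapletal}, on whether $\BPI$ with dependent choice yields a Vitali set.
Our model has no Vitali set either, a consistency statement for which we claim no novelty (see Remark \ref{rem:vitali}).

\paragraph{On method and foundations}
We reason classically.
The model $N$ is constructed over a ground model $V$ of $\ZFC$, without large cardinals.
Statements marked ``in $N$'' are asserted inside this model.
As usual, talk of generic filters can be replaced by Boolean values, so that the results yield relative consistency proofs.
The principle $\DC_\lambda$ says that if every sequence $s$ of length less than $\lambda$ in a set $A$ is related by $R$ to some element of $A$, then there is $f:\lambda\to A$ with $(f|\alpha)\mathrel{R}f(\alpha)$ for all $\alpha<\lambda$.
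Lattices are bounded and distributive, and their maps preserve the bounds.
A set of non-zero elements of a lattice is \emph{dense} if every non-zero element lies above one of them.
We write $+$ for symmetric difference, of sets as well as in Boolean algebras.

\section{Symmetric extensions}\label{sec:symmetric}

We follow \cite[Chapter 5]{jech}.
Let an abelian group $G$ act by automorphisms on a complete Boolean algebra $K$, and let $\mathcal F$ be a filter of subgroups of $G$.
The action extends to the names of the Boolean-valued universe $V^K$.
A name is \emph{symmetric} if its stabilizer belongs to $\mathcal F$, and $\HS$ is the class of hereditarily symmetric names.
Interpreting $\HS$ by a generic filter gives a transitive model of $\ZF$ between $V$ and the generic extension, called the \emph{symmetric extension}.

We write $\bv{\phi}$ for Boolean values, with unbounded quantifiers ranging over $\HS$.
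For bounded formulas these agree with the values in $V^K$, and we then allow arbitrary names as parameters.
For every $g\in G$ we have
\[
g\bv{\phi(\dot x_1,\dots,\dot x_n)}=\bv{\phi(g\dot x_1,\dots,g\dot x_n)}.\tag{S}
\]
Elements of $V$ are identified with their canonical names, which are fixed by $G$.

The next lemma is a variant of Karagila's argument for preserving dependent choice \cite{karagila}.
We include the proof, because the elements of $K$ are not assumed to have their stabilizers in $\mathcal F$.

\begin{lem}\label{lem:max}
Suppose that $K$ has the countable chain condition and that $\mathcal F$ is closed under intersections of $\lambda$ many subgroups, where $\lambda$ is an infinite cardinal.
\begin{enumerate}
\item For every formula $\phi(y)$ with parameters in $\HS$ there is $\dot y\in\HS$ with $\bv{\phi(\dot y)}=\bv{\exists y\,\phi(y)}$.
\item The symmetric extension satisfies $\DC_\lambda$.
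\end{enumerate}
\end{lem}

\begin{proof}
By the chain condition there are $\dot y_n\in\HS$, for $n<\omega$, such that $\bv{\exists y\,\phi(y)}=\bigvee_n\bv{\phi(\dot y_n)}$.
Put
\[
a_n=\bv{\phi(\dot y_n)}\wedge\bigwedge_{m<n}\bv{\neg\phi(\dot y_m)}.
\]
Some $H\in\mathcal F$ fixes all the $\dot y_n$ and the parameters of $\phi$, hence all the $a_n$ by (S).
Define $\dot y$ on $\bigcup_n\operatorname{dom}\dot y_n$ by $\dot y(\dot z)=\bigvee_n(a_n\wedge\bv{\dot z\in\dot y_n})$.
This name is fixed by $H$, so it belongs to $\HS$.
The usual mixing lemma gives $a_n\leq\bv{\dot y=\dot y_n}$, which proves the first item.

For the second, let $\dot A,\dot R\in\HS$.
The canonical name for a sequence of at most $\lambda$ members of $\HS$ is again in $\HS$.
By recursion on $\alpha<\lambda$ we can therefore choose $\dot y_\alpha\in\HS$ as in the first item for the formula
\[
y\in\dot A\ \wedge\ \langle\dot y_\beta:\beta<\alpha\rangle\mathrel{\dot R}y.
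\]
If the interpretations of $\dot A$ and $\dot R$ satisfy the hypothesis of $\DC_\lambda$, then by induction on $\alpha$ the interpretation of $\langle\dot y_\alpha:\alpha<\lambda\rangle$ satisfies its conclusion.
\end{proof}

\section{Sikorski by symmetry}

\subsection{On translations and ultrafilters}\label{sec:translations}

Fix an infinite cardinal $\lambda$, and consider the groups
\[
\Gamma=\pfin(\lambda)\qquad\text{and}\qquad G=\pfin(\lambda^+\times\lambda)
\]
of finite sets under symmetric difference.
In both groups every element is its own inverse.
The group $G$ acts on $\Pow(G)$ by translation, $gA=\{g+h:h\in A\}$.

The compact space $\beta G$ of ultrafilters on $G$ is a semigroup under
\[
v+w=\{A\subseteq G:\{g:gA\in w\}\in v\},
\]
and contains $G$ as the set of principal ultrafilters.
We use the following standard facts \cite[Chapters 2, 4 and 19]{hs}.
This semigroup has a minimal left ideal $L$.
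The set $L$ is closed and invariant under $v\mapsto g+v$ for $g\in G$, and has no proper non-empty subset with these two properties.
Finally, $L$ contains an element $u$ with $u+u=u$.

Fix such $L$ and $u$, and define
\[
\rho(A)=\{g\in G:gA\in u\},\qquad K=\{A\subseteq G:\rho(A)=A\}.
\]
Thus $g\in\rho(A)$ if and only if $A\in g+u$.

\begin{lem}\label{lem:K}
\leavevmode
\begin{enumerate}
\item $K$ is a translation-invariant subalgebra of $\Pow(G)$, and $\rho:\Pow(G)\to K$ is an equivariant retraction. As a Boolean algebra, $K$ is complete.
\item For every non-zero $b\in K$ there are $t_1,\dots,t_n\in G$ with $t_1b\vee\dots\vee t_nb=1$.
\item $K$ has the countable chain condition.
\item For every $e\in\lambda^+\times\lambda$, the set $A_e=\{g\in G:e\in g\}$ belongs to $K$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\rho$ is a Boolean endomorphism of $\Pow(G)$ and commutes with translations.
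From $u+u=u$ we get that $\rho(A)\in u$ if and only if $A\in u$.
Applying this to the translates of $A$ gives $\rho\rho(A)=\rho(A)$.
The join in $K$ of a family $\mathcal A\subseteq K$ is $\rho(\bigcup\mathcal A)$.

Next, let $g\in b\in K$.
Then $b\in g+u$, so the clopen set $\{v\in\beta G:b\in v\}$ meets $L$.
Its translates cover $L$ by minimality, and finitely many do so by compactness.
Hence some set $a=t_1b\cup\dots\cup t_nb$ belongs to every member of $L$, and in particular to every $h+u$.
It follows that $a=\rho(a)=G$.

Since $G$ is abelian, $\Pow(G)$ carries a translation-invariant finitely additive probability measure.
By the second item this measure is positive on every non-zero element of $K$.
This implies the chain condition.

Finally, $gA_e$ is the complement of $A_e$ if $e\in g$, and is $A_e$ otherwise.
If $A_e$ were in $u$, then $\rho(A_e)$ would be its complement, and would also be in $u$.
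So $A_e\notin u$, whence $\rho(A_e)=A_e$.
\end{proof}

Let $\mathcal F$ be the filter generated by the subgroups
\[
H_E=\{g\in G:g\cap(E\times\lambda)=\emptyset\},\qquad E\subseteq\lambda^+,\ |E|\leq\lambda.
\]
\emph{From now on, $N$ is the symmetric extension given by $K$, $G$ and $\mathcal F$.}
By Lemmas \ref{lem:max} and \ref{lem:K}, it satisfies $\ZF+\DC_\lambda$ and has the same cardinals as $V$.

\subsection{Retractions for ideal elements}\label{sec:retractions}

Here is the equivariant form of Sikorski's theorem.

\begin{lem}\label{lem:equivariant}
Let a subgroup $H$ of $G$ act by automorphisms on a Boolean algebra $A$, and let $\iota:K\to A$ be an $H$-equivariant embedding.
There is an $H$-equivariant homomorphism $r:A\to K$ with $r\iota=\mathrm{id}_K$.
\end{lem}

\begin{proof}
Choose a set $T$ of representatives for the cosets of $H$.
For every $t\in T$ choose an ultrafilter $U_t$ on $A$ such that $\iota(b)\in U_t$ if and only if $t\in b$.
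Define
\[
s(a)=\{h+t:h\in H,\ t\in T,\ ha\in U_t\}.
\]
Every element of $G$ is uniquely of the form $h+t$, so $s:A\to\Pow(G)$ is a homomorphism.
For $h'\in H$, both $h+t\in s(h'a)$ and $h'+h+t\in s(a)$ mean that $(h+h')a\in U_t$.
Hence $s$ is equivariant.
For $b\in K$, we have $h+t\in s(\iota b)$ if and only if $t\in hb$, that is, $h+t\in b$.
So $s(\iota b)=b$, and $r=\rho s$ is as required.
\end{proof}

\begin{thm}\label{thm:bpi}
The model $N$ satisfies $\BPI$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:max} it suffices to consider names in $\HS$, for a set $\dot A$ and for operations on it, which form a non-trivial Boolean algebra with value $1$.
Let $H\in\mathcal F$ fix these names.

Let $A$ consist of all names $a\in V^K$ with $\bv{a\in\dot A}=1$, symmetric or not, identified when they are equal with value $1$.
This is a Boolean algebra in $V$, and $H$ acts on it by automorphisms.
For $b\in K$ let $\iota(b)\in A$ be determined by
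\[
\bv{\iota(b)=1}=b\qquad\text{and}\qquad\bv{\iota(b)=0}=-b.
\]
Then $\iota$ is an equivariant embedding.
Take $r$ from Lemma \ref{lem:equivariant}.
If $b=\bv{a=a'}$, then $a\wedge\iota(b)=a'\wedge\iota(b)$, and therefore
\[
r(a)\wedge\bv{a=a'}=r(a')\wedge\bv{a=a'}.\tag{$\ast$}
\]

For $w\in\operatorname{dom}\dot A$, let $\bar w\in A$ be equal to $w$ on $\bv{w\in\dot A}$ and to $0$ on the complement.
Define a name $\dot U$, with the same domain as $\dot A$, by $\dot U(w)=r(\bar w)$.
Both $r$ and $w\mapsto\bar w$ are equivariant.
So $H$ fixes $\dot U$, and $\dot U\in\HS$.

Let $a\in A$.
We have $\bv{a=w}\leq\bv{a=\bar w}$ for every $w\in\operatorname{dom}\dot A$, and the values $\bv{a=w}$ have join $1$.
By $(\ast)$,
\[
\bv{a\in\dot U}=\bigvee_w\big(r(\bar w)\wedge\bv{a=w}\big)=\bigvee_w\big(r(a)\wedge\bv{a=w}\big)=r(a).
\]
Quantifiers over $\dot A$ can be evaluated on $A$, and $r$ is a homomorphism.
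Hence $\dot U\cap\dot A$ is an ultrafilter on $\dot A$ with value $1$.
\end{proof}

In particular, the completeness theorem for entailment relations holds in $N$, and with it the extension theorem of \cite{rw} for finite Boolean algebras.

\subsection{A covering theorem}\label{sec:covering}

\begin{defi}
A \emph{colouring} is a function $c$ from $\Pow(\lambda)$ to the ordinals.
A \emph{trace} of $c$ is a non-empty set of the form
\[
\{\gamma\in\Gamma:c(y+\gamma)=\xi\},
\]
where $y\subseteq\lambda$ and $\xi$ is an ordinal.
\end{defi}

Any well-ordered set of colours may of course be used in place of ordinals.

\begin{thm}[Covering, in $N$]\label{thm:covering}
Let $\phi(S)$ be a formula with parameters in $V$.
If there is a colouring all of whose traces satisfy $\phi$, then $\Gamma$ is the union of finitely many sets which satisfy $\phi$.
\end{thm}

\begin{proof}
For $i<\lambda^+$ let $\dot x_i$ be the name for a subset of $\lambda$ given by $\dot x_i(\alpha)=A_{(i,\alpha)}$.
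It is fixed by $H_{\{i\}}$, so it is in $\HS$.
For $\gamma\in\Gamma$ put $\gamma^i=\{i\}\times\gamma\in G$.
Translation by $\gamma^i$ complements $A_{(i,\alpha)}$ if $\alpha\in\gamma$ and fixes it otherwise, whence
\[
\bv{\gamma^i\dot x_i=\dot x_i+\gamma}=1.
\]

Let $\psi(c)$ say that $c$ is a colouring all of whose traces satisfy $\phi$.
By assumption there is $\dot c\in\HS$ with $\bv{\psi(\dot c)}\neq0$.
Take $E$ such that $H_E$ fixes $\dot c$, and take $i\in\lambda^+\setminus E$.
There is an ordinal $\xi$ for which
\[
b=\bv{\psi(\dot c)\wedge\dot c(\dot x_i)=\xi}\neq0.
\]
Let $\dot S\in\HS$ name the set of all $\gamma\in\Gamma$ with $(\dot x_i+\gamma,\xi)\in\dot c$.
Every $\gamma^i$ lies in $H_E$ and so fixes $\dot c$.
By (S),
\[
\gamma^ib=\bv{\psi(\dot c)\wedge\dot c(\dot x_i+\gamma)=\xi}\leq\bv{\gamma\in\dot S\wedge\phi(\dot S)}.
\]
By Lemma \ref{lem:K} there are $t_1,\dots,t_n\in G$ with $\bigvee_jt_jb=1$.
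The group $G$ is abelian and fixes the parameters of $\phi$.
So for every $\gamma\in\Gamma$ we obtain
\[
1=\gamma^i\bigvee_jt_jb=\bigvee_jt_j\gamma^ib\leq\bigvee_j\bv{\gamma\in t_j\dot S\wedge\phi(t_j\dot S)}.
\]
Hence $\Gamma$ is covered by those among the interpretations of $t_1\dot S,\dots,t_n\dot S$ which satisfy $\phi$.
\end{proof}

We combine this with B.~H.~Neumann's lemma \cite{neumann}: a group is not the union of finitely many cosets of subgroups of infinite index.
The lemma holds in $N$, as a counterexample would remain one in the generic extension, which satisfies $\ZFC$.

\begin{cor}[in $N$]\label{cor:cosets}
Every colouring has a trace which is not contained in any coset of a subgroup of infinite index in $\Gamma$.\qed
\end{cor}

\subsection{Extension and atoms}\label{sec:atoms}

Let $B$ be a Boolean algebra.
A non-zero $q\in B$ \emph{decides} $b\in B$ if $q\leq b$ or $q\leq-b$.
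We call $B$ \emph{$(\lambda,2)$-distributive} if, for every family $(b_\alpha)_{\alpha<\lambda}$ in $B$, the elements which decide all the $b_\alpha$ form a dense set.
Given such a family and $\gamma\in\Gamma$, we write $b_\gamma=\sum_{\alpha\in\gamma}b_\alpha$.
The map $\gamma\mapsto b_\gamma$ is a homomorphism from $\Gamma$ to $(B,+)$.

Injectivity allows us to extend these finite sums to arbitrary subsets of $\lambda$.

\begin{lem}[$\ZF$]\label{lem:sums}
If $B$ is injective, then for every family $(b_\alpha)_{\alpha<\lambda}$ in $B$ there is $f:\Pow(\lambda)\to B$ such that $f(y+\gamma)=f(y)+b_\gamma$ for all $y\subseteq\lambda$ and $\gamma\in\Gamma$.
\end{lem}

\begin{proof}
Identify two elements of $B^\Gamma$ if there is $\delta_0\in\Gamma$ such that they agree at all $\delta\supseteq\delta_0$.
The constant functions embed $B$ in the quotient algebra, so there is a retraction $r$ onto $B$.
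Let $f(y)$ be the image under $r$ of the class of $\delta\mapsto b_{y\cap\delta}$.
The equation follows because $b_{(y+\gamma)\cap\delta}=b_{y\cap\delta}+b_\gamma$ whenever $\delta\supseteq\gamma$.
\end{proof}

\begin{lem}[in $N$]\label{lem:decide}
Let $B$ have a well-orderable dense subset $Q$, let $(b_\alpha)_{\alpha<\lambda}$ be a family in $B$, and let $a\in B$ be non-zero.
Suppose that $f:\Pow(\lambda)\to B$ satisfies
\[
a\wedge f(y+\gamma)=a\wedge(f(y)+b_\gamma)
\]
for all $y\subseteq\lambda$ and $\gamma\in\Gamma$.
Then some element below $a$ decides all the $b_\alpha$.
\end{lem}

\begin{proof}
Well-order $Q$.
Colour $y\subseteq\lambda$ by the first $q\in Q$ below $a$ which decides $f(y)$, together with the way in which it does so.
If $y+\gamma$ and $y+\gamma'$ have the same colour, with first component $q$, then
\[
q\wedge b_{\gamma+\gamma'}=q\wedge\big(f(y+\gamma)+f(y+\gamma')\big)=0.
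\]
Every trace thus lies in a coset of the kernel of one of the homomorphisms $\gamma\mapsto q\wedge b_\gamma$.
By Corollary \ref{cor:cosets}, this kernel has finite index for some $q\in Q$ below $a$.
For this $q$ there are only finitely many different elements $q\wedge b_\alpha$.
Together with $q$ they generate a finite subalgebra, and any atom of it below $q$ decides all the $b_\alpha$.
\end{proof}

We can now prove the main result.

\begin{thm}[in $N$]\label{thm:main}
Every injective Boolean algebra with a well-orderable dense subset is $(\lambda,2)$-distributive.
Moreover, for a distributive lattice $B$ with a dense subset of size at most $\lambda$, the following are equivalent.
\begin{enumerate}
\item $B$ is injective among distributive lattices.
\item $B$ is a Boolean algebra and is injective among Boolean algebras.
\item $B$ is isomorphic to a power set algebra.
\end{enumerate}
\end{thm}

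\begin{proof}
The first assertion follows from Lemmas \ref{lem:sums} and \ref{lem:decide}.

By $\BPI$, every distributive lattice embeds in a power set algebra.
Under either of the first two conditions $B$ is a retract of such an algebra, hence a complete Boolean algebra.
Lattice maps between Boolean algebras preserve complements, so the first condition implies the second.

Assume the second condition, with $B$ non-trivial, and let $(b_\alpha)_{\alpha<\lambda}$ enumerate a dense subset.
An element $q$ which decides all the $b_\alpha$ is an atom, for if $0<q'<q$, then $q$ decides no $b_\alpha\leq q'$.
By the first assertion the atoms are dense.
Being complete, $B$ is isomorphic to the power set of its set of atoms.

The remaining implication is Luxemburg's theorem, in its version for lattices.
Let $D$ be a sublattice of $D'$ and let $h:D\to\mathbf 2^X$ be a lattice map.
For $x\in X$, consider the functions $D'\times X\to\mathbf 2$ whose $x$-th component is a lattice map extending the $x$-th component of $h$.
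They form a closed subset of $\mathbf 2^{D'\times X}$.
These closed sets have the finite intersection property, because $\mathbf 2$ is injective.
The space is compact by $\BPI$, so they have a common point, which is an extension of $h$.
\end{proof}

The \emph{Cohen algebra} is the completion of the countable atomless Boolean algebra.
It is isomorphic to the algebra of regular open subsets of the real line.

\begin{cor}[in $N$]
The Cohen algebra is not injective.
Its Stone space is an extremally disconnected compact Hausdorff space which is not projective, so Gleason's theorem fails for it.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} and Stone duality, which is available by $\BPI$.
\end{proof}

\begin{rem}\label{rem:vitali}
In $N$ there is no transversal for $\Pow(\omega)$ modulo finite sets, or equivalently no Vitali set.
Otherwise we could colour $y$ by the finite difference between $y\cap\omega$ and its representative, against Corollary \ref{cor:cosets}.

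For the Cohen algebra alone, the absence of a transversal is all that is needed.
Suppose, in $\ZF$, that this algebra is injective.
Take $\lambda=\omega$, and let the $b_n$ freely generate a dense subalgebra.
The colouring in the proof of Lemma \ref{lem:decide} then has finite traces.
Picking in each class the lexicographically first point of least colour gives a transversal.
\end{rem}

\begin{exa}\label{exa:atomless}
The hypothesis on dense subsets cannot be dropped from either part of Theorem \ref{thm:main}, in any model.
Di Nasso and Tachtsis \cite{dnt} prove in $\ZF+\BPI$ that there is a non-principal ultrafilter $v$ on $\omega$ which is idempotent for ordinary addition.
As in Lemma \ref{lem:K}, the map
\[
A\mapsto\{n:\{k:k+n\in A\}\in v\}
\]
is an idempotent endomorphism of $\Pow(\omega)$.
Its range $J$ is a retract of a power set algebra, hence injective.
By idempotence $v$ contains the set of multiples of $m$ for every $m>0$, so $J$ contains all residue classes.
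A non-empty member of $J$ has a translate in $v$, so it is infinite, and is split by some residue class.
Thus $J$ is atomless and not even $(\omega,2)$-distributive.
\end{exa}

\section{Notes on other extension theorems}\label{sec:notes}

The covering theorem applies to metric density as well.
A \emph{metric group} is here an abelian group $D$ with a translation-invariant metric, and $\|d\|$ is the distance from $d$ to $0$.
A \emph{limit operator} on $D$ is an additive map $D^\omega\to D$ which sends every eventually constant sequence to its eventual value.

If $D$ is an injective module, then it has a limit operator: embed $D$ by constants in $D^\omega$ modulo eventual equality, and take a retraction.
The same argument applies to the group $(B,+)$ of an injective Boolean algebra.

\begin{thm}[in $N$]\label{thm:groups}
For a complete metric group $D$ with a well-orderable topologically dense subset, the following are equivalent.
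\begin{enumerate}
\item $D$ has a limit operator.
\item $D$ is compact.
\end{enumerate}
\end{thm}

\begin{proof}
If $D$ is compact, take limits along a non-principal ultrafilter on $\omega$.

Conversely, let $\ell$ be a limit operator.
As dependent choice holds, it suffices to show that $D$ is totally bounded.
Suppose it is not.
We can then choose $\varepsilon>0$ and, recursively, elements $d_n$ such that $\|d_n\pm d_m\|\geq\varepsilon$ for all $m<n$.
For $y\subseteq\lambda$ put
\[
f(y)=\ell\Big(n\mapsto\sum_{k\in y,\ k<n}d_k\Big).
\]
For $k<\omega$ we have $f(y+\{k\})-f(y)=\pm d_k$.
Consequently $f(y+\{m\})$ and $f(y+\{n\})$ are at distance at least $\varepsilon$ whenever $m\neq n$.

Colour $y$ by the first point of the dense set at distance less than $\varepsilon/2$ from $f(y)$.
Every trace contains at most one of the singletons $\{n\}$ with $n<\omega$.
Finitely many such sets cannot cover $\Gamma$, which contradicts Theorem \ref{thm:covering}.
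\end{proof}

\begin{cor}[in $N$]
\leavevmode
\begin{enumerate}
\item A probability algebra with a well-orderable subset dense in the measure metric is injective if and only if it is atomic. In particular, the Lebesgue measure algebra is not injective.
\item Every well-orderable injective module, over any ring, is finite. None of the groups $\mathbb Q$, $\mathbb Q/\mathbb Z$ and $\mathbb R$ is injective, so Baer's theorem fails for each of them.
\item Let $k$ be a complete non-archimedean valued field with a well-orderable dense subset. Suppose that Ingleton's theorem \cite{ingleton} holds for $k$, that is, bounded functionals on subspaces of ultranormed $k$-spaces extend with the same norm. Then the valuation ring of $k$ is compact.
\end{enumerate}
\end{cor}

\begin{proof}
A probability algebra is a complete metric group under $+$, where $\|b\|$ is the measure of $b$.
If it is not atomic, then its atomless part has an infinite sequence of independent halves, so it is not compact.
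If it is atomic, then it is the power set of a countable set.

For the second item use the discrete metric, and for $\mathbb R$ the usual one.

For the third, extend the eventual value from the eventually constant sequences to all bounded sequences in $k$, with norm $1$ for the supremum norm.
This restricts to a limit operator on the valuation ring, which is a clopen subgroup of $k$.
\end{proof}

\section{From injectivity to forcing}\label{sec:forcing}

Bell \cite{bell} derives the failure of Sikorski's theorem from the failure of $\BPI$ in a generic extension.
Over $N$, this stronger failure occurs for every atomless forcing of size at most $\lambda$.

\begin{thm}[in $N$]\label{thm:pairs}
If a generic extension by a well-orderable forcing contains a new subset of $\lambda$, then it contains a family of two-element sets without a choice function.
In particular, it does not satisfy $\BPI$.
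\end{thm}

\begin{proof}
Let $B$ be the completion of the forcing; Boolean values now refer to $B$.
Let $z$ be the new set and $\dot z$ a name for it.
As $z$ is non-empty,
\[
\Gamma_z=\{\gamma\in\Gamma:|\gamma\cap z|\text{ is even}\}
\]
has index $2$ in $\Gamma$.
For every $y\subseteq\lambda$ in $N$, the class $y+\Gamma$ thus splits into a pair of cosets of $\Gamma_z$.

Suppose these pairs have a choice function, and let $\dot T$ name the union of the chosen cosets.
Take a non-zero $a\in B$ which forces this, and also forces that $\dot z$ is new.
Put $b_\alpha=\bv{\alpha\in\dot z}$ and $f(y)=\bv{y\in\dot T}$.
Then $b_\gamma$ is the value of $\gamma\notin\Gamma_{\dot z}$, so the hypothesis of Lemma \ref{lem:decide} holds.
Some element below $a$ therefore decides all the $b_\alpha$.
It forces that $\dot z$ is not new, a contradiction.
\end{proof}

For Cohen forcing more is true.
The Hahn--Banach theorem provides a \emph{diffuse measure} on $\omega$, that is, a finitely additive probability measure on $\Pow(\omega)$ which vanishes on finite sets.
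Like Foreman and Wehrung \cite{fw}, we play such measures against the paradoxical behaviour of a free group.

\begin{thm}[in $N$]\label{thm:cohen}
After adding one Cohen real there is no diffuse measure on $\omega$.
In particular, there is no non-principal ultrafilter on $\omega$, and the Hahn--Banach theorem fails.
\end{thm}

\begin{proof}
Let $W$ be the free group on two generators.
For each of the four letters $s$, let $W_s$ be the set of reduced words which begin with $s$.
Put $g_s=sts^{-1}$, where $t$ is a letter other than $s$ and $s^{-1}$.
Then
\[
g_s(W\setminus W_s)\subseteq W_s.\tag{$\dagger$}
\]
Present Cohen forcing as the set of finite sequences in $W$, with generic sequence $(w_k)_{k<\omega}$.
For $y\subseteq\lambda$ in $N$ and $n<\omega$, let $\pi_n(y)$ be the product of the $w_k$ with $k\in y$ and $k<n$, in increasing order of $k$.
Put
\[
M_s(y)=\{n<\omega:\pi_n(y)\in W_s\}.
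\]

Suppose that a condition $q_0$ forces $\dot\mu$ to be a diffuse measure.
For each $y$ the four sets $M_s(y)$ are disjoint.
So there are an extension $q$ of $q_0$ and a letter $s$ such that $q$ forces $\dot\mu(M_s(y))\leq1/4$.
Colour $y$ by the first such pair $(q,s)$ in a fixed enumeration.

Let $y$ and $y'=y+\gamma$ have the same colour $(q,s)$, where $\gamma\in\Gamma$.
We claim that $\gamma\cap\omega\subseteq\operatorname{dom}q$.
Otherwise $k=\max(\gamma\cap\omega)$ is at least the length of $q$.
Extend $q$ in any way to length $k$.
Exactly one of the products $\pi_{k+1}(y)$ and $\pi_{k+1}(y')$ has the factor $w_k$.
We can thus extend once more, choosing $w_k$ such that $\pi_{k+1}(y')=g_s\pi_{k+1}(y)$.
The sets $y$ and $y'$ agree on all integers above $k$, so the resulting condition forces $\pi_n(y')=g_s\pi_n(y)$ for all $n>k$.
By $(\dagger)$ it forces $M_s(y)\cup M_s(y')$ to be cofinite.
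But it also forces this set to have measure at most $1/2$.
This proves the claim.

Every trace therefore lies in a coset of a subgroup of the form $\{\gamma:\gamma\cap\omega\subseteq\operatorname{dom}q\}$.
These subgroups have infinite index, contrary to Corollary \ref{cor:cosets}.
\end{proof}

Kantorovich's form of the Hahn--Banach theorem implies that every sublinear map from a real vector space to a Dedekind complete vector lattice dominates a linear map.
With values in $\mathbb R$ this follows from $\BPI$.

\begin{cor}[in $N$]
Kantorovich's theorem fails for the vector lattice of continuous real functions on the Stone space of the Cohen algebra.
\end{cor}

\begin{proof}
This vector lattice $C$ is Dedekind complete, and can be identified with the lattice of bounded Cohen names for real numbers, modulo forced equality \cite{kk}.
Let $Y$ be the corresponding space of names for real sequences with a bound in the ground model.
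Then $\limsup:Y\to C$ is sublinear.
A linear map $T$ dominated by it would satisfy $\liminf x\leq T(x)\leq\limsup x$ for all $x\in Y$.
Applied to $x-x'$, this shows that any condition forcing $x=x'$ forces $T(x)=T(x')$.
Restricted to names for characteristic functions, $T$ would thus define a name for a diffuse measure, against Theorem \ref{thm:cohen}.
\end{proof}

\section{Conclusion}

Conservation followed by completeness proves Sikorski's theorem for finite Boolean algebras, and compactness carries this over to power sets.
Theorem \ref{thm:main} shows that, among algebras of any prescribed density, nothing more can be recovered in this way, even with $\DC_\lambda$ at hand.
Theorem \ref{thm:groups} draws the corresponding line at compactness for metric groups.
Conservation theorems for other targets remain possible, but passing from them to actual extensions takes a principle beyond the completeness theorem.

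Two questions are left open here.
First, our model depends on $\lambda$.
We do not know whether there is a single model of $\ZF+\BPI$ in which every injective Boolean algebra with a well-orderable dense subset is atomic; in $N$, only $(\lambda,2)$-distributive algebras can be exceptions.
Second, Example \ref{exa:atomless} shows that algebras built from ultrafilters can behave differently, and we have no description of all the injective algebras of $N$.

\end{document}
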